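\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{nosep,label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

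\title{Most probable paths are strong modes: maximum a posteriori estimation with discontinuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Onsager--Machlup functional of a diffusion compares the probabilities of thin tubes around two fixed curves. We prove that its minimisers are most probable in the strong sense: their tubes asymptotically attain the supremal probability over all continuous centres. This holds for elliptic diffusions on manifolds of bounded geometry, with non-gradient drift and after Bayesian reweighting. For additive noise we work in any separable Banach space that carries Wiener measure. The norm then enters through the conditional mean of L\'evy's area alone, provided that this mean stays bounded. Every reflection-invariant norm gives the classical functional, some Hilbert norms give an additional term, and for others there is no mode. These last results rest on an existence theorem for strong maximum a posteriori estimators with Gaussian priors and discontinuous potentials, which contains the theorem of Lambley (2023) for continuous potentials.

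\smallskip\noindent\textbf{Keywords.} Bayesian inverse problems $\bullet$ maximum a posteriori estimation $\bullet$ most probable paths $\bullet$ Onsager--Machlup functional $\bullet$ small-ball probabilities

\smallskip\noindent\textbf{2020 MSC.} 28C20 $\bullet$ 58J65 $\bullet$ 60H10 $\bullet$ 60L20 $\bullet$ 62F15
\end{abstract}

\section{Introduction}

A measure $\mu$ on a function space has no Lebesgue density, so its most likely points are described through the masses of small closed balls $B_r(x)$. In the terminology of \citet{DLSV}, $x^\star$ is a \emph{strong mode} if
\[
 \lim_{r\to0}\frac{\mu(B_r(x^\star))}{M_r}=1,\qquad M_r:=\sup_x\mu(B_r(x)).
\]
A strong mode of a posterior is a strong \emph{maximum a posteriori} (MAP) estimator. For a Gaussian prior $\gamma$ on a separable Banach space and a posterior $e^{-\Phi}\gamma$, \citet{Lambley} proved that strong modes exist and are the minimisers of the Onsager--Machlup (OM) functional, provided that the potential $\Phi$ is continuous and satisfies a mild lower bound.

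This theory grew out of an older problem, which it has not solved: to find the most probable path of a diffusion \citep{OM,DB}. The classical theorems give the probability of a thin tube around a \emph{fixed} curve, and the most probable path is then taken to be the minimiser of the resulting functional. They leave open whether some other tube is much more probable. The best centre at radius $r$ may change with $r$ and need not be differentiable, and in general pairwise comparisons do not produce a strong mode \citep{LS}. The Gaussian theory settles the matter for gradient drifts with additive noise. For other drifts the potential contains a stochastic integral and is discontinuous. For state-dependent noise there is in general no dominating Gaussian measure at all.

This article solves the problem in both situations, by proving small-ball asymptotics that are uniform in the centre. Normalising constants do not affect modes, so posteriors are left unnormalised.

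\begin{definition}\label{def:uniform}
Let $\mu$ be a finite Borel measure on a separable metric space $X$, and let $I\colon X\to(-\infty,\infty]$ have compact sublevel sets and be finite somewhere. Then $I$ is a \emph{uniform OM functional} for $\mu$, with \emph{gauge} $\beta(r)>0$, if:
\begin{enumerate}[label=(U\arabic*)]
\item $\liminf_{r\to0}\mu(B_r(x))/\beta(r)\ge e^{-I(x)}$ for every $x\in X$;
\item whenever $r_n\to0$, the quantity $\limsup_n\mu(B_{r_n}(x_n))/\beta(r_n)$ is at most $e^{-I(x)}$ if $x_n\to x$, and is zero if $(x_n)$ has no convergent subsequence.
\end{enumerate}
\end{definition}

\begin{theorem}[Elliptic diffusions]\label{thm:manifold}
Let $\cM$ be a complete connected Riemannian manifold of dimension $d$ with positive injectivity radius. Suppose that its curvature tensor and the vector field $b$ are bounded, together with all their covariant derivatives. Let $X$ be the space of continuous paths $[0,1]\to\cM$ starting at a point $o$, with the uniform distance, and let $\mu_0$ be the law of the diffusion with generator $\frac12\Delta+b$. Let $\mu^y=e^{-\Psi}\mu_0$, where $\Psi\colon X\to\R$ is continuous and bounded below. Put
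\[
 I(h)=\int_0^1\Bigl(\tfrac12|\dot h_t-b(h_t)|^2+\tfrac12\dv b(h_t)-\tfrac1{12}\Scal(h_t)\Bigr)\rd t+\Psi(h)
\]
for $h$ of class $H^1$, and $I=\infty$ elsewhere. Then:
\begin{enumerate}
\item $I$ is a uniform OM functional for $\mu^y$, with gauge $\Pb(\sup_{t\le1}|W_t|\le r)$, where $W$ is Brownian motion in $\R^d$;
\item $\mu^y$ has a strong mode, and its strong, generalised strong and weak modes are exactly the minimisers of $I$.
\end{enumerate}
\end{theorem}

The theorem covers every uniformly elliptic stochastic differential equation on $\R^d$ whose coefficients are bounded with all their derivatives. The tubes are then measured in the metric given by the inverse diffusion matrix.

For additive noise one can also ask how the answer depends on the norm. Let $E$ be the space of $H^1$ paths $[0,1]\to\R^d$ starting at $0$. Let $X$ be \emph{any} separable Banach space that contains $E$ densely and carries Wiener measure $\gamma$, and write $\nu_r=\gamma(\,\cdot\mid B_r(0))$. For a dyadic interval $J=[s,t]$ define L\'evy's area and its conditional mean by
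\[
 A^{ij}_J=\frac12\int_s^t(w^i_u-w^i_s)\,\rd w^j_u-(w^j_u-w^j_s)\,\rd w^i_u,
 \qquad a_r(J)=\int A_J\,\rd\nu_r .
\]
Let $\mu_0$ be the law of the solution of $\rd w=b(w)\,\rd t+\rd W$, $w_0=0$. We allow a continuous-time observation $y$ of $g(w)$ in white noise, and a further potential $\Psi$:
\begin{equation}\label{eq:posterior}
 \mu^y=e^{-\Phi^y}\mu_0,\qquad
 \Phi^y(w)=\frac12\int_0^1|g(w_t)|^2\,\rd t-\int_0^1g(w_t)\cdot\rd y_t+\Psi(w).
\end{equation}
The integral against the fixed path $y$ is defined by integration by parts.

\begin{theorem}[Additive noise in an arbitrary norm]\label{thm:additive}
Let $b$ and $g$ be $C^2$ with bounded first and second derivatives, let $y$ be $\frac25$-H\"older, and let $\Psi$ be bounded below and continuous in the uniform norm. Suppose that
\begin{equation}\label{eq:bounded}
 |a_r(J)|\le C|J|^{4/5}\quad\text{for all dyadic $J$ and all $r\le1$,}
\end{equation}
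and that $a_r(J)\to a(J)$ as $r\to0$ for each $J$. Then the $a(J)$ are the increments of a $\frac45$-H\"older path $a$, and
\[
 I(h)=\int_0^1\Bigl(\tfrac12|\dot h_t-b(h_t)|^2+\tfrac12\dv b(h_t)\Bigr)\rd t-\sum_{i,j}\int_0^1\partial_ib_j(h_t)\,\rd a^{ij}_t+\Phi^y(h),\qquad h\in E,
\]
extended by $\infty$, is a uniform OM functional for $\mu^y$ on $X$ with gauge $\gamma(B_r(0))$. In particular, conclusion \textup{(b)} of Theorem~\ref{thm:manifold} holds. If the norm is invariant under changing the sign of each component of the path, then $a_r\equiv0$.
\end{theorem}

Thus the classical functional determines the strong modes in every reflection-invariant norm, with no other condition on the norm. Without symmetry the additional term really occurs, and modes can fail to exist (Proposition~\ref{prop:example}).

Theorem~\ref{thm:additive} is an application of a general result. Let $\gamma$ now be any centred nondegenerate Gaussian measure on a separable Banach space $X$, with Cameron--Martin space $(E,|\cdot|_E)$, and define $\nu_r$ as before. Call a Borel function $\Phi\colon X\to\R$ \emph{$E$-continuous} if there is a symmetric Borel set $\Omega$ with $\gamma(\Omega)=1$ and $\Omega+E=\Omega$ such that $h\mapsto\Phi(z+h)$ is continuous on $E$ for each $z\in\Omega$.

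\begin{theorem}[Discontinuous potentials]\label{thm:general}
Let $\Phi$ be $E$-continuous, and suppose that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item there is a sequentially weakly lower semicontinuous $\bar\Phi\colon E\to\R$ such that, for every $R$, $\sup_{|h|_E\le R}|\Phi(z+h)-\bar\Phi(h)|\to0$ in $\nu_r$-probability as $r\to0$;
\item there are $c,C>0$ such that, for all small $r$, with $\nu_r$-probability at least $\frac12$,
\[
 \tfrac12|h|_E^2+\Phi(h\pm z)\ge c|h|_E^2-C\quad\text{for all $h\in E$ and both signs.}
\]
\end{enumerate}
Then $\mu^y=e^{-\Phi}\gamma$ is finite, and $I=\frac12|\cdot|_E^2+\bar\Phi$, extended by $\infty$ outside $E$, is a uniform OM functional for $\mu^y$ with gauge $\gamma(B_r(0))$. In particular, conclusion \textup{(b)} of Theorem~\ref{thm:manifold} holds.
\end{theorem}

Both hypotheses concern only balls centred at the origin. They hold for the potentials of \citet[Theorem~1.1]{Lambley}. That article asks whether coercivity of $I$ is enough for a strong mode. Condition (A2) is coercivity that survives small perturbations of the argument, and Proposition~\ref{prop:coercive} shows that plain coercivity is not enough.

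\subsection{Outline}

Section~\ref{sec:prelim} collects definitions and discusses earlier work. Section~\ref{sec:smallball} proves two estimates for conditioned Gaussian measures: a bound that moves an arbitrary ball to the origin (Proposition~\ref{prop:sandwich}), and a concentration bound for quadratic functionals (Proposition~\ref{prop:quadratic}). Sections~\ref{sec:existence} and~\ref{sec:additive} use them to prove Theorems~\ref{thm:general} and~\ref{thm:additive}. Section~\ref{sec:manifold} proves Theorem~\ref{thm:manifold} by a separate argument based on the heat equation. Section~\ref{sec:closing} lists what remains open.

\section{Preliminaries and related work}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. All results and proofs remain valid if the radius $r$ is restricted to a fixed null sequence.

\subsection{Mode theory}

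A point $x^\star\in\operatorname{supp}\mu$ is a \emph{weak mode} if $\limsup_{r\to0}\mu(B_r(x))/\mu(B_r(x^\star))\le1$ for every $x$ \citep{HB,AKLS}. A point $x^\star$ is a \emph{generalised strong mode} if for every sequence $r_n\to0$ there are $x_n\to x^\star$ with $\mu(B_{r_n}(x_n))/M_{r_n}\to1$ \citep{CHKP}. These notions and their relatives are classified by \citet{KLS}. Between the work of \citet{DLSV} and that of \citet{Lambley}, the existence theory for continuous potentials was developed by \citet{Kretschmann} and \citet{KW}.

\begin{lemma}\label{lem:modes}
Let $I$ be a uniform OM functional for $\mu$ with gauge $\beta$. Then:
\begin{enumerate}
\item $\mu(B_r(x))/\beta(r)\to e^{-I(x)}$ for every $x$, and $M_r/\beta(r)\to e^{-\min I}$;
\item if $r_n\to0$ and $\mu(B_{r_n}(x_n))/M_{r_n}\to1$, then $(x_n)$ is relatively compact and its limit points minimise $I$;
\item the strong, generalised strong and weak modes of $\mu$ are exactly the minimisers of $I$;
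\item if $\Psi$ is continuous and bounded below, then $I+\Psi$ is a uniform OM functional for $e^{-\Psi}\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimum of $I$ is attained by compactness. The first limit in (a) follows from (U1) and from (U2) with a constant sequence. Applying (U2) along subsequences gives $\limsup M_r/\beta(r)\le e^{-\min I}$, and (U1) at a minimiser gives the matching lower bound. Claim (b) now follows from (U2). By (a), minimisers are strong modes, hence modes of the other two kinds, and weak modes are minimisers. By (b), generalised strong modes are minimisers. For (d), note that $e^{-\Psi}$ is bounded and converges uniformly to $e^{-\Psi(x)}$ on $B_{r_n}(x_n)$ when $x_n\to x$.
\end{proof}

\subsection{Gaussian measures}

We use the following facts from \citet{Bogachev}. Closed balls of $E$ are compact in $X$. For $h\in E$ there is a measurable linear functional $\hat h$ such that
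\begin{equation}\label{eq:CM}
 \int f\,\rd\gamma=\int f(z+h)\,e^{-\hat h(z)-|h|_E^2/2}\,\gamma(\rd z)\qquad\text{for }f\ge0 .
\end{equation}
We fix an orthonormal basis $(e_i)$ of $E$ for which $\xi_i:=\hat e_i$ belongs to $X^*$. The $\xi_i$ are independent standard normal variables, and $x=\sum_i\xi_i(x)e_i$ almost surely.

Three finite-dimensional results are also needed. Here $\eta,\eta'$ are independent standard Gaussian vectors in $\R^n$.
\begin{itemize}[nosep]
\item The integral of an even log-concave function over a translate of a symmetric convex body is largest when the body is centred \citep{Anderson}.
\item A probability measure with a log-concave density relative to the law of $\eta$ is the law of $T(\eta)$ for a $1$-Lipschitz map $T$ \citep{Caffarelli}.
\item If $F$ is a locally Lipschitz map from $\R^n$ to a finite-dimensional normed space, and $DF$ has polynomial growth, then $\Ex\|F(\eta)-\Ex F(\eta)\|\le\frac\pi2\Ex\|DF(\eta)\eta'\|$. This is the Maurey--Pisier inequality \citep[Theorem~2.2]{Pisier}.
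\end{itemize}

\subsection{Most probable paths}

For a fixed smooth curve, the limit in Lemma~\ref{lem:modes}(a) in the setting of Theorem~\ref{thm:manifold} is due to \citet{TW} and \citet{FK}. For additive noise and the uniform norm it was extended to all curves in $E$ by \citet{Zeitouni} and \citet{SZ92}. Other norms were treated by \citet{SZ93}, \citet{Capitaine} and \citet{LZ}, under symmetry assumptions combined with further conditions on the norm. \citet{ZD} introduced the corresponding trajectory estimator for \eqref{eq:posterior}. All of these results keep the centre fixed. We know of no earlier proof that strong modes exist for general non-gradient drifts or on curved manifolds.

The behaviour of stochastic integrals under small-ball conditioning has its own literature. \citet{Sugita} showed that L\'evy's area is sensitive to the topology placed on Wiener space. \citet{Harge02,Harge04} studied approximate limits for general measurable norms, and the idea of using log-concave comparison inequalities for this purpose is his. \citet{FLS} proved that Brownian motion conditioned on a small uniform ball converges in rough path topology.

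\section{Small-ball probabilities for reweighted Gaussian measures}\label{sec:smallball}

The starting point is the Pr\'ekopa--Leindler inequality on Wiener space, due to \citet{FU}. We include a proof of the version we use.

\begin{lemma}\label{lem:PL}
Let $u,v,w\colon X\to[0,\infty]$ be Borel and let $0<t<1$. Suppose that
\[
 w(z)\ge u(z+tk)^{1-t}\,v(z-(1-t)k)^{t}\,e^{-t(1-t)|k|_E^2/2}\qquad\text{for all }z\in X,\ k\in E .
\]
Then $\int w\,\rd\gamma\ge(\int u\,\rd\gamma)^{1-t}(\int v\,\rd\gamma)^t$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $u$ and $v$ bounded, and we may assume that $w$ is integrable. Let $\mathcal T_n$ be generated by $x-\sum_{i\le n}\xi_i(x)e_i$. Fix the value of this vector, and multiply the three functions by the Gaussian density of $(\xi_1,\dots,\xi_n)$. The hypothesis becomes that of the Pr\'ekopa--Leindler inequality in $\R^n$, so
\[
 \Ex[w\mid\mathcal T_n]\ge\Ex[u\mid\mathcal T_n]^{1-t}\,\Ex[v\mid\mathcal T_n]^t .
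\]
Let $n\to\infty$, using reverse martingale convergence and the zero--one law.
\end{proof}

For an $E$-continuous potential, define the \emph{symmetrised action}
\[
 I_z(h):=\tfrac12|h|_E^2+\tfrac12\Phi(h+z)+\tfrac12\Phi(h-z),\qquad z\in\Omega,\ h\in E .
\]
Since $E$ is separable, suprema over $h$ of continuous expressions in $I_z(h)$ are Borel in $z$. The next result bounds the mass of every ball by an integral over the ball at the origin. When $\Phi=0$, its upper bound is the explicit Anderson inequality of \citet[Proposition~3.1]{Lambley}.

\begin{proposition}[Anderson inequality with a potential]\label{prop:sandwich}
Let $\Phi$ be $E$-continuous and $\mu^y=e^{-\Phi}\gamma$. For all $x\in X$, $h\in E$ and $r>0$,
\[
 \frac{\mu^y(B_r(x))}{\gamma(B_r(0))}\le\int\sup_{k\in E\cap B_r(x)}e^{-I_z(k)}\,\nu_r(\rd z),
 \qquad
 \frac{\mu^y(B_r(h))}{\gamma(B_r(0))}\ge\int e^{-I_z(h)}\,\nu_r(\rd z).
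\]
\end{proposition}

\begin{proof}
Let $u=\one_{\Omega\cap B_r(x)}e^{-\Phi}$ and $v(z)=u(-z)$. Both have integral $\mu^y(B_r(x))$. For $k\in E$, consider
\[
 \sqrt{u(z+k)v(z-k)}\,e^{-|2k|_E^2/8}=\sqrt{u(k+z)u(k-z)}\,e^{-|k|_E^2/2}.
\]
If this is nonzero, then $z\in\Omega$, it equals $e^{-I_z(k)}$, and both points $k\pm z$ lie in $B_r(x)$. Taking their half-sum and half-difference gives $k\in B_r(x)$ and $z\in B_r(0)$. Lemma~\ref{lem:PL} therefore applies with $t=\frac12$ and
\[
 w(z)=\one_{\Omega\cap B_r(0)}(z)\sup_{k\in E\cap B_r(x)}e^{-I_z(k)},
\]
which proves the first bound. For the second, \eqref{eq:CM} gives
\[
 \mu^y(B_r(h))=\int_{B_r(0)}e^{-|h|_E^2/2-\hat h(z)-\Phi(h+z)}\,\gamma(\rd z).
\]
Average the integrand over $z$ and $-z$, and use the inequality between arithmetic and geometric means.
\end{proof}

The same lemma gives concentration, by the argument of \citet{Maurey}. For compact $\Gamma\subset X$, the function $d_\Gamma(z):=\inf\{|k|_E: z-k\in\Gamma\}$ is lower semicontinuous, and the infimum is attained when it is finite.

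\begin{corollary}\label{cor:concentration}
Let $K\subseteq X$ be closed and convex with $\gamma(K)>0$, and let $\nu=\gamma(\,\cdot\mid K)$. If $\Gamma\subseteq K$ is compact and $0<t<1$, then $\int e^{t\,d_\Gamma^2/2}\,\rd\nu\le\nu(\Gamma)^{-t/(1-t)}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:PL} to $u=\one_Ke^{t\,d_\Gamma^2/2}$, $v=\one_\Gamma$ and $w=\one_K$.
\end{proof}

The second estimate will be used to verify (A1). Let $Y$ be a separable Banach space. Call $Z\in L^1(\gamma;Y)$ \emph{quadratic} if each $Z_n:=\Ex[Z\mid\xi_1,\dots,\xi_n]$ is a polynomial of degree at most two in $\xi_1,\dots,\xi_n$. This holds if a separating family of functionals on $Y$ maps $Z$ into the sum of the Wiener chaoses of order at most two.

\begin{proposition}[Quadratic functionals on small balls]\label{prop:quadratic}
Let $Z$ be quadratic and put $m_r=\int Z\,\rd\nu_r$. Then
\[
 \int\|Z-m_r\|\,\rd\nu_r\le7\int\|Z\|\,\rd\gamma\quad\text{for all }r>0,
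\]
and the left-hand side tends to zero as $r\to0$.
\end{proposition}

\begin{proof}
We have $Z_n\to Z$ in $L^1(\gamma;Y)$, and $\nu_r$ has a bounded density. So for the inequality we may assume that $Z$ is a polynomial on $\R^n$. Let $\theta$ have the law of $(\xi_1,\dots,\xi_n)$ under $\nu_r$. This law is symmetric, and its density relative to the standard Gaussian is log-concave because Gaussian measures are log-concave. Hence we may take $\theta=T(\eta)$ with $T$ a $1$-Lipschitz map. For every $Y$-valued polynomial $F$, the Maurey--Pisier inequality gives
\begin{equation}\label{eq:MP}
 \Ex\|F(\theta)-\Ex F(\theta)\|\le\tfrac\pi2\Ex\|DF(\theta)DT(\eta)\eta'\|\le\tfrac\pi2\Ex\|DF(\theta)\eta'\| .
\end{equation}
The last step is Jensen's inequality given $\eta$, since $\eta'$ has the law of $DT(\eta)\eta'$ plus an independent centred Gaussian vector.

Write $Z=L+Q$, where $L$ is linear and $Q(x)=q(x,x)+\mathrm{const}$ with $q$ symmetric and bilinear. These are the odd and even parts of $Z$, so $\Ex\|L(\eta)\|$ and $\Ex\|Q(\eta)\|$ are at most $\Ex\|Z(\eta)\|$. We have $DZ(\theta)\eta'=L(\eta')+2q(\theta,\eta')$. Applying \eqref{eq:MP} to the linear map $q(\cdot,\eta')$ gives $\Ex\|q(\theta,\eta')\|\le\frac\pi2\Ex\|q(\eta,\eta')\|$. Finally,
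\[
 2q(\eta,\eta')=Q\Bigl(\frac{\eta+\eta'}{\sqrt2}\Bigr)-Q\Bigl(\frac{\eta-\eta'}{\sqrt2}\Bigr),
\]
so $\Ex\|q(\eta,\eta')\|\le\Ex\|Q(\eta)\|$. The inequality follows from \eqref{eq:MP} with $F=Z$, with constant $\frac\pi2+\frac{\pi^2}2<7$.

For the limit, apply the inequality to $Z-Z_n$. The function $Z_n$ is continuous on $X$, so its oscillation on $B_r(0)$ tends to zero. Let $r\to0$ and then $n\to\infty$.
\end{proof}

\section{Existence of MAP estimators}\label{sec:existence}

\subsection{Strong MAP estimators}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $c<\frac12$. Passing to the limit in (A2) with the help of (A1) gives $I(h)\ge c|h|_E^2-C$. The sublevel sets of $I$ are therefore weakly compact in $E$, and so compact in $X$.

For small $r$, choose a compact set $\Gamma\subseteq\Omega\cap B_r(0)$ with $\nu_r(\Gamma)\ge\frac14$ on which the inequalities in (A2) hold. Suppose that $z=z'+k$ with $z'\in\Gamma$ and $|k|_E=d_\Gamma(z)$. Then $\Phi(z)\ge-C-(\frac12-c)d_\Gamma(z)^2$, so $\mu^y$ is finite by Corollary~\ref{cor:concentration} with $K=X$. Moreover, by the parallelogram law and (A2),
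\begin{align*}
 I_z(h)&=\tfrac12\bigl[\tfrac12|h+k|_E^2+\Phi(h+k+z')\bigr]+\tfrac12\bigl[\tfrac12|h-k|_E^2+\Phi(h-k-z')\bigr]-\tfrac12|k|_E^2\\
 &\ge c|h|_E^2-C-(\tfrac12-c)\,d_\Gamma(z)^2 .
\end{align*}
Thus $e^{-I_z(h)}\le e^{-c|h|_E^2}D_r(z)$ for all $h$, where $D_r=\exp(C+(\frac12-c)d_\Gamma^2)$. By Corollary~\ref{cor:concentration} with $K=B_r(0)$ and $t=1-c$, the norm of $D_r$ in $L^p(\nu_r)$ is bounded uniformly in $r$, for $p=(1-c)/(1-2c)>1$.

Fix $R,\varepsilon>0$, and let $N_r$ be the event that $|I_z(h)-I(h)|>\varepsilon$ for some $h$ with $|h|_E\le R$. By (A1) and symmetry, $\nu_r(N_r)\to0$. For every $x\in X$,
\[
 \sup_{h\in E\cap B_r(x)}e^{-I_z(h)}\le e^{\varepsilon}\exp\Bigl(-\inf_{B_r(x)}I\Bigr)+D_r(z)\bigl(e^{-cR^2}+\one_{N_r}(z)\bigr).
\]
Integrate, using Proposition~\ref{prop:sandwich} and H\"older's inequality. Letting $r\to0$, then $R\to\infty$ and $\varepsilon\to0$, we obtain
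\[
 \limsup_{r\to0}\ \sup_{x\in X}\Bigl[\frac{\mu^y(B_r(x))}{\gamma(B_r(0))}-\exp\Bigl(-\inf_{B_r(x)}I\Bigr)\Bigr]\le0 .
\]
Because $I$ has compact sublevel sets, $\liminf_n\inf_{B_{r_n}(x_n)}I$ is at least $I(x)$ if $x_n\to x$, and is infinite if $(x_n)$ has no convergent subsequence. This proves (U2).

For $h\in E$, the lower bound in Proposition~\ref{prop:sandwich} is at least $e^{-I(h)-\varepsilon}(1-\nu_r(N_r))$ when $R\ge|h|_E$. This proves (U1), which is trivial outside $E$. Lemma~\ref{lem:modes} gives the statement about modes.
\end{proof}

Suppose that $\Phi$ is continuous and that, for each $\varepsilon>0$, the function $\Phi+\varepsilon\|\cdot\|^2$ is bounded below. Then (A1) holds with $\bar\Phi=\Phi|_E$, because balls of $E$ are compact in $X$. Condition (A2) follows from $\|h\pm z\|^2\le C|h|_E^2+2r^2$. This recovers Theorem~1.1 of \citet{Lambley}.

\subsection{Coercivity is not sufficient}

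For a continuous potential with $e^{-\Phi}$ integrable, coercivity of $\frac12|\cdot|_E^2+\Phi$ on $E$ yields a weak mode \citep[Proposition~4.1]{Lambley}. It does not yield a strong one.

\begin{proposition}\label{prop:coercive}
If $X$ has infinite dimension, there is a continuous $\Phi$ with $\Phi(h)\ge-\frac14|h|_E^2$ on $E$ such that $\mu^y=e^{-\Phi}\gamma$ is finite and has no strong mode.
\end{proposition}

\begin{proof}
Choose $r_n<1/n$ with $\gamma(B_{r_n}(0))\le4^{-n}$. Let $O_n$ be an open ball of radius $r_n$ whose centre has norm $4n$, and put $H_n=2^{-n}/\gamma(O_n)$. The set $K_n=\{h:|h|_E^2\le4\log(1+H_n)\}$ is compact and $\gamma$-null. Hence there is a continuous $\chi_n\colon X\to[0,1]$ that vanishes outside $O_n\setminus K_n$ and has $\int\chi_n\,\rd\gamma\ge\frac12\gamma(O_n)$.

Put $e^{-\Phi}=1+\sum_nH_n\chi_n$. The sum is locally finite with disjoint supports, so $\Phi$ is continuous and satisfies the lower bound, and $\mu^y(X)\le2$. We have $M_{r_n}\ge2^{-n-1}$. On the other hand, for fixed $x$ and large $n$, continuity and Anderson's inequality give $\mu^y(B_{r_n}(x))\le C_x4^{-n}$.
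\end{proof}

\section{Diffusions with additive noise}\label{sec:additive}

\subsection{Most probable paths in an arbitrary norm}

We work in the setting of Theorem~\ref{thm:additive} and put $\alpha=\frac25$. The plan is to write the potential as a continuous function of a quadratic functional. The construction is the usual one from rough path theory \citep{FH}, restricted to dyadic intervals.

For $\gamma$-almost every $x\in X$, the series $\sum_i\xi_i(x)e_i$ converges uniformly on $[0,1]$ to a Brownian path $z=z(x)$. For a dyadic interval $J=[s,t]$, write $z_J=z_t-z_s$, and let $J^-$ and $J^+$ be the two halves of $J$. With $u\wedge v=u\otimes v-v\otimes u$, set
\[
 A_J=\lim_{n\to\infty}\tfrac12\sum_{J'}(z_{s'}-z_s)\wedge z_{J'},\qquad
 K_J=\lim_{n\to\infty}\sum_{J'}(z_{s'}-z_s)\otimes y_{J'},
\]
where the sums run over the dyadic intervals $J'=[s',t']\subseteq J$ of length $2^{-n}$. Both limits exist almost surely, because successive differences decay geometrically in $L^2$. They satisfy Chen's relations
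\begin{equation}\label{eq:Chen}
\begin{gathered}
 z_J=z_{J^-}+z_{J^+},\qquad A_J=A_{J^-}+A_{J^+}+\tfrac12z_{J^-}\wedge z_{J^+},\\
 K_J=K_{J^-}+K_{J^+}+z_{J^-}\otimes y_{J^+}.
\end{gathered}
\end{equation}
For a family $\bz=(z_J,A_J,K_J)_J$ put
\[
 \|\bz\|=\sup_J\bigl(|J|^{-\alpha}|z_J|+|J|^{-2\alpha}|A_J|+|J|^{-2\alpha}|K_J|\bigr).
\]
Let $Y$ be the separable space of families for which the bracket tends to zero as $|J|\to0$. By dyadic chaining, $\|\bz\|$ controls the $\alpha$-H\"older norm of the path $z$.

The entries constructed from $x$ lie in the first two Wiener chaoses. They have exponential tails on the scales $|J|^{1/2}$, $|J|$ and $|J|^{1/2+\alpha}$ respectively. By a union bound they define a quadratic functional $Z\in L^1(\gamma;Y)$.

Let $\Omega$ be the symmetric Borel set of those $x$ for which all the limits exist and $Z(x)\in Y$. Replacing $x$ by $x+h$, with $h\in E$, replaces $z$ by $z+h$. It adds to $A_J$ and $K_J$ Riemann--Stieltjes integrals in which at least one factor is $h$. These are bounded by
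\begin{equation}\label{eq:cross}
 C(x,h)\,|J|^{\alpha}\int_J|\dot h_t|\,\rd t=O(|J|^{\alpha+1/2}),
\end{equation}
so $\Omega+E=\Omega$.

Now let $\bz$ be any family of finite norm satisfying \eqref{eq:Chen}, let $h\in E$, and put $w=z+h$. Write $f=(b,g)$, $v_J=(z_J,y_J)$ and $\mathbb V_J=(\frac12z_J\otimes z_J+A_J,\,K_J)$. Define
\[
 \cS_n(\bz,h)=\sum_{|J|=2^{-n}}\Xi_J,\qquad
 \Xi_{[s,t]}=\sum_jf_j(w_s)\,v^j_{[s,t]}+\sum_{i,j}\partial_if_j(w_s)\,\mathbb V^{ij}_{[s,t]} .
\]

\begin{lemma}\label{lem:sewing}
The limit $\cS=\lim_n\cS_n$ exists. If $\|\bz\|\le L$, then
\[
 |\cS(\bz,h)-\cS_n(\bz,h)|\le C_L(1+|h|_E)\,2^{-n/5},\qquad|\cS(\bz,h)|\le C_L(1+|h|_E).
\]
For $x\in\Omega$,
\begin{equation}\label{eq:translate}
 \cS(Z(x+h),0)=\cS(Z(x),h)+\int_0^1b(z_t+h_t)\cdot\dot h_t\,\rd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the midpoint of $J=[s,t]$. By \eqref{eq:Chen}, $\mathbb V_J=\mathbb V_{J^-}+\mathbb V_{J^+}+z_{J^-}\otimes v_{J^+}$. Hence
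\[
 \Xi_{J^-}+\Xi_{J^+}-\Xi_J=\bigl[f(w_u)-f(w_s)-Df(w_s)z_{J^-}\bigr]\cdot v_{J^+}+\sum_{i,j}\bigl[\partial_if_j(w_u)-\partial_if_j(w_s)\bigr]\mathbb V^{ij}_{J^+}.
\]
The first bracket is at most $C(|h_{J^-}|+|z_{J^-}|^2)$ in size, and the second at most $C(|h_{J^-}|+|z_{J^-}|)$. The whole expression is therefore bounded by $C_L(|J|^\alpha\int_J|\dot h|+|J|^{3\alpha})$. Summing over $J$ gives $|\cS_{n+1}-\cS_n|\le C_L(1+|h|_E)2^{-n/5}$. Also $|\cS_0|\le C_L$, since $w_0=0$. This proves the bounds.

The sums defining the two values of $\cS$ in \eqref{eq:translate} differ by $\sum_Jb(w_s)\cdot h_J$ and by terms of the size \eqref{eq:cross}. The sum of the latter is $O(2^{-n\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Almost surely,
\[
 \cS(Z(x),0)=\int_0^1b(z_t)\circ\rd z_t+\int_0^1g(z_t)\cdot\rd y_t .
\]
Indeed, the terms of $\cS_n$ that contain $A_J$ or $K_J$ are martingale sums whose variances tend to zero, and the other terms are the usual approximations of the two integrals. By Girsanov's theorem, $\mu^y=e^{-\Phi}\gamma$, where on $\Omega$
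\[
 \Phi(x)=-\cS(Z(x),0)+\frac12\int_0^1\bigl(|b|^2+\dv b+|g|^2\bigr)(z_t)\,\rd t+\Psi(z),
\]
and $\Phi=0$ elsewhere. With $w=z+h$, identity \eqref{eq:translate} gives
\begin{equation}\label{eq:action}
 \tfrac12|h|_E^2+\Phi(x+h)=\frac12\int_0^1\Bigl(|\dot h_t-b(w_t)|^2+\dv b(w_t)+|g(w_t)|^2\Bigr)\rd t-\cS(Z(x),h)+\Psi(w).
\end{equation}
Each $\cS_n$ is a continuous function of finitely many entries of $\bz$ and finitely many values of $h$. By Lemma~\ref{lem:sewing}, $\Phi$ is therefore $E$-continuous.

By symmetry, the mean of $Z$ under $\nu_r$ is $(0,a_r,0)$. Proposition~\ref{prop:quadratic} shows that $\|Z-(0,a_r,0)\|\to0$ in $\nu_r$-probability. Using \eqref{eq:bounded}, there is thus an $L$ such that, as $r\to0$:
\begin{itemize}[nosep]
\item $\nu_r(\|Z\|\le L)\to1$;
\item $\sup_t|z_t|\to0$ in probability;
\item each entry of $Z$ converges in probability to the corresponding entry of $\mathbf a=(0,a,0)$.
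\end{itemize}
Passing to the limit in \eqref{eq:Chen} shows that $a$ is additive, so it comes from a $\frac45$-H\"older path. In terms of Young integrals,
\[
 \cS(\mathbf a,h)=\sum_{i,j}\int_0^1\partial_ib_j(h_t)\,\rd a^{ij}_t+\int_0^1g(h_t)\cdot\rd y_t .
\]

We check (A1) with $\bar\Phi=I-\frac12|\cdot|_E^2$. For fixed $n$, $\cS_n(Z,h)\to\cS_n(\mathbf a,h)$ in probability, uniformly for $|h|_E\le R$. By Lemma~\ref{lem:sewing} the same holds for $\cS$. The other terms of \eqref{eq:action} converge uniformly for $|h|_E\le R$, because $z\to0$ uniformly and balls of $E$ are compact in the uniform norm. Weak convergence in $E$ implies uniform convergence, so the same approximation shows that $\bar\Phi$ is sequentially weakly continuous.

For (A2), restrict to the symmetric event $\|Z\|\le L$. Since $b$ is Lipschitz and $z$ is bounded on this event, Gr\"onwall's inequality gives $|h|_E\le C(1+\|\dot h-b(w)\|_{L^2})$. Now $\dv b$ is bounded, $\Psi$ is bounded below, and $\cS$ grows at most linearly in $|h|_E$. So \eqref{eq:action} is at least $c|h|_E^2-C$, and Theorem~\ref{thm:general} applies.

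Finally, if changing the sign of the $i$th component preserves the norm, then it preserves $\nu_r$. It also changes the sign of $A^{ij}_J$ for $j\ne i$, so $a_r^{ij}=0$.
\end{proof}

\subsection{Dependence on the norm}

Under \eqref{eq:bounded}, the condition in Theorem~\ref{thm:additive} is also necessary.

\begin{corollary}
Assume \eqref{eq:bounded}. The ratios $\mu_0(B_r(h))/\mu_0(B_r(0))$ converge for all $h\in E$ and all drifts $b$ as in Theorem~\ref{thm:additive} if and only if $a_r(J)$ converges for every $J$. The limits are given by the classical functional for all such $b$ if and only if $a=0$.
\end{corollary}

\begin{proof}
Every null sequence of radii has a subsequence along which all the $a_r(J)$ converge, and Theorem~\ref{thm:additive} applies along it. It remains to see that different paths $a$ and $a'$ give functionals whose difference is not constant for some $b$. Let $\delta=(a-a')^{ij}$ be nonzero, and let $b$ have $j$th component $1-\cos x_i$ and all others zero. Up to sign, the difference is $\int_0^1\sin(h^i_t)\,\rd\delta_t$. Its derivative at $h=0$ is the nonzero functional $h\mapsto\int_0^1h^i\,\rd\delta$.
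\end{proof}

Both a nonzero limit and non-convergence occur among equivalent Hilbert norms. Take $d=2$, identify $\R^2$ with $\mathbb C$, and put $\zeta_k(h)=\int_0^1\dot h_te^{-2\pi ikt}\,\rd t$. Given numbers $\kappa_k\in[1,2]$, let $X$ be the completion of $E$ in the norm
\begin{equation}\label{eq:norm}
 \|h\|^2=|\zeta_0|^2+\sum_{k\ge1}k^{-2}\bigl(|\zeta_k|^2+\kappa_k^2|\zeta_{-k}|^2\bigr).
\end{equation}

\begin{proposition}\label{prop:example}
The norms \eqref{eq:norm} satisfy \eqref{eq:bounded}.
\begin{enumerate}
\item If $\kappa_k=\kappa$ for all $k$, then the uniform OM functional of $\mu_0$ is
\[
 I_\kappa(h)=\int_0^1\Bigl(\tfrac12|\dot h-b(h)|^2+\tfrac12\dv b(h)-\frac{\log\kappa}{2\pi}(\partial_1b_2-\partial_2b_1)(h)\Bigr)\rd t .
\]
\item For a suitable sequence $(\kappa_k)$, the law $\mu_0$ with $b(x)=(0,1-\cos x_1)$ has no weak mode.
\end{enumerate}
\end{proposition}

\begin{proof}
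Under $\gamma$ the $\zeta_k$ are independent and rotation invariant, and each $|\zeta_k|^2$ has the $\chi^2_2$ law. The curve with derivative $e^{2\pi ikt}$, $k\ne0$, has area
\[
 q_k(J)=\frac{|J|}{4\pi k}-\frac{\sin(2\pi k|J|)}{8\pi^2k^2}
\]
over $J$. This is odd in $k$, and $|q_k(J)|\le|J|/(2\pi|k|)$. The variable $A^{12}_J$ is the $L^2(\gamma)$-limit of the areas of the symmetric Fourier truncations of the path. Under $\nu_r$ the phases of the $\zeta_k$ remain independent and uniform, so
\[
 a^{12}_r(J)=\sum_{k\ge1}q_k(J)\int\bigl(|\zeta_k|^2-|\zeta_{-k}|^2\bigr)\rd\nu_r .
\]
Let $x\sim\nu_r$, and let $\chi\sim\chi^2_2$ be independent of $x$. Size-biasing the $\chi^2_2$ law adds an independent copy of it. Hence, if $|\zeta_k|^2$ has weight $\ell$ in \eqref{eq:norm}, then $\int|\zeta_k|^2\,\rd\nu_r=2\,\Pb(\|x\|^2+\ell\chi\le r^2)$. With $U=\sqrt{\chi/(r^2-\|x\|^2)}$ we obtain
\[
 a^{12}_r(J)=2\,\Ex\sum_{k\ge1}q_k(J)\,\one\{U\le k<\kappa_kU\}.
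\]
Since $\sum_{U\le k<2U}k^{-1}\le2$, this is at most $C|J|$ in size. Also $U\ge\sqrt\chi/r\to\infty$. If $\kappa_k=\kappa$, dominated convergence gives $a_r^{12}(J)\to|J|\log\kappa/(2\pi)$, which proves (a).

The $\gamma$-density of $\|x\|^2$ is at most $\frac12$, so $\Pb(U>n)\le n^{-2}/\gamma(B_r(0))$. For fixed $r$ this tends to zero uniformly over all sequences $(\kappa_k)$. We can therefore choose $r_j\to0$ and $n_j\uparrow\infty$ inductively so that, at radius $r_j$ and for every $(\kappa_k)$,
\[
 \Pb(n_j\le U,\ 2U<n_{j+1})\ge1-1/j .
\]
On $[n_j,n_{j+1})$ set $\kappa_k=1$ for odd $j$ and $\kappa_k=2$ for even $j$. Theorem~\ref{thm:additive} then yields $I_1$ along the odd radii and $I_2$ along the even radii, so a weak mode would minimise both. For the given drift, the only minimiser of $I_1$ is $h=0$. However, for $h_t=(\varepsilon t,0)$ and small $\varepsilon>0$,
\[
 I_2(h)=-\frac{\log2}{4\pi}\,\varepsilon+O(\varepsilon^2)<0=I_2(0).\qedhere
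\]
\end{proof}

\section{Diffusions on manifolds}\label{sec:manifold}

We now prove Theorem~\ref{thm:manifold}. By Lemma~\ref{lem:modes}, it suffices to prove part (a) with $\Psi=0$. Put $V=\frac12\dv b-\frac1{12}\Scal$, which is bounded and Lipschitz. The functional $I$ has compact sublevel sets by the direct method.

Write $D(p,r)$ for a geodesic ball. In normal coordinates $y$ at $p$, let $G$ be the inverse metric and $\Theta$ the volume density. Uniformly in $p$,
\begin{equation}\label{eq:normal}
 G(y)y=y,\qquad G(y)=\mathrm{Id}+O(|y|^2),\qquad\Theta(y)=1-\tfrac16\mathrm{Ric}_p(y,y)+O(|y|^3),
\end{equation}
and the expansions may be differentiated. We use two standard properties of the transition density under our assumptions. For $t\le1$ it is at most $Ct^{-d/2}\exp(-\dist^2/(Ct))$. When space is rescaled by $r$ and time by $r^2$ in normal coordinates, it converges to the Euclidean heat kernel, locally uniformly and uniformly in the base point.

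Let $\lambda$ and $\varphi>0$ be the first Dirichlet eigenvalue and $L^2$-normalised eigenfunction of $-\frac12\Delta$ in the Euclidean unit ball. For Brownian motion killed on leaving that ball, let $U_T$ be the density at time $T$ when it starts at $0$, and let $\Sigma_T(y)$ be the probability of surviving until time $T$ when it starts at $y$. The gauge is $\beta(r)=\Sigma_{1/r^2}(0)$. By the eigenfunction expansion,
\begin{equation}\label{eq:spectral}
 \lim_{r\to0}e^{\lambda/r^2}\beta(r)=\varphi(0)\int\varphi=\lim_{T\to\infty}e^{2\lambda T}\|U_T\|_2\|\Sigma_T\|_2 .
\end{equation}

\subsection{The upper bound for arbitrary centres}

Fix $x\in X$, and denote the diffusion by $w$. Let $u_t$ be the density of $w_t$ on the event that $\dist(w_s,x_s)\le r$ for all $s\le t$. Let $\sigma_t(p)$ be the probability, given $w_t=p$, that this inequality holds for all $s\in[t,1]$. Then $\mu_0(B_r(x))=\int u_t\sigma_t$ for every $t\in(0,1]$.

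The next lemma uses the exponential weights of \citet{Davies}. Its advantage is that it never differentiates the centre $x$.

\begin{lemma}\label{lem:decay}
Let $S\colon\cM\to\R$ be Lipschitz, let $0<s<t\le1$, and put
\[
 \Lambda=S(x_t)-S(x_s)-\int_s^t\operatorname*{ess\,sup}_{D(x_\tau,2r)}\Bigl(\tfrac12|\nabla S|^2+\langle b,\nabla S\rangle\Bigr)\rd\tau .
\]
For small $r$, and with $C$ independent of $x$ and $S$,
\[
 \|u_t\|_2\le\|u_s\|_2\exp\Bigl(-\frac{\lambda(t-s)}{r^2}-\int_s^tV(x_\tau)\,\rd\tau-\Lambda+Cr(t-s)+2r\operatorname{Lip}S\Bigr).
\]
\end{lemma}

\begin{proof}
For a radial function $f$ in normal coordinates at $p$, we have
\[
 \Delta(\Theta^{-1/2}f)=\Theta^{-1/2}\Delta_{\R^d}f+f\,\Delta\Theta^{-1/2}.
\]
By \eqref{eq:normal}, $\frac12\Theta^{1/2}\Delta\Theta^{-1/2}=\frac1{12}\Scal(p)+O(|y|)$. Take $f=\varphi(\cdot/\rho)$. Then $\Theta^{-1/2}f$ is the positive ground state of $-\frac12\Delta+\frac12\Theta^{1/2}\Delta\Theta^{-1/2}$ on $D(p,\rho)$, with eigenvalue $\lambda/\rho^2$. Consequently
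\begin{equation}\label{eq:eigenvalue}
 \tfrac12\int|\nabla v|^2\ge\Bigl(\frac\lambda{\rho^2}-\tfrac1{12}\Scal(p)-C\rho\Bigr)\int v^2\qquad\text{for }v\in H^1_0(D(p,\rho)).
\end{equation}

Let $\rho=r+r^4$, so that $\lambda/\rho^2=\lambda/r^2+O(r)$. Divide $[s,t]$ into finitely many intervals on each of which $x$ stays at distance less than $r^4$ from one point $p_j$. On the $j$th interval, kill the diffusion only when it leaves $D(p_j,\rho)$. Starting from $u_s$, this gives a density $\tilde u\ge u$ that solves $\partial_\tau\tilde u=\frac12\Delta\tilde u-\dv(b\tilde u)$ with Dirichlet conditions on each interval. For $v=e^S\tilde u$, integration by parts gives
\[
 \frac12\frac{\rd}{\rd\tau}\int v^2=-\frac12\int|\nabla v|^2+\int\Bigl(\tfrac12|\nabla S|^2+\langle b,\nabla S\rangle-\tfrac12\dv b\Bigr)v^2 .
\]
Passing from one ball to the next only restricts $v$, and so does not increase its norm. Apply \eqref{eq:eigenvalue} and Gr\"onwall's inequality. To remove the weight, use that $u_s$ and $u_t$ are supported within distance $r$ of $x_s$ and $x_t$.
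\end{proof}

To obtain the exact constant, we must also control the two ends of the time interval.

\begin{lemma}\label{lem:layers}
For each $T>0$,
\[
 \limsup_{r\to0}\sup_{x\in X}r^{d/2}\|u_{Tr^2}\|_2\le\|U_T\|_2,\qquad
 \limsup_{r\to0}\sup_{x\in X}r^{-d/2}\|\sigma_{1-Tr^2}\|_2\le\|\Sigma_T\|_2 .
\]
\end{lemma}

\begin{proof}
In the relevant time interval of length $Tr^2$, keep the constraint only at the points of a uniform grid with $2^N$ steps. Each squared norm is then bounded by the integral of a product of transition densities over a product of finitely many balls of radius $r$. The integral describes two chains of points, with a common last point in the case of $u$ and a common first point in the case of $\sigma$.

Take any $r_n\to0$ and any centres $x_n$, and pass to a subsequence. If two consecutive grid centres are at a distance much larger than $r_n$, the rescaled integral tends to zero by the Gaussian upper bound. Otherwise, rescale normal coordinates at the first centre. Along a further subsequence, the integral converges to the corresponding integral of Euclidean heat kernels over a product of unit balls. That integrand is even and log-concave, so by Anderson's inequality the integral is largest when every ball is centred at the origin. As $N\to\infty$, the centred integrals decrease to $\|U_T\|_2^2$ and $\|\Sigma_T\|_2^2$.
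\end{proof}

\begin{proposition}\label{prop:upper}
Property \textup{(U2)} holds for $\mu_0$.
\end{proposition}

\begin{proof}
\emph{Compactness.} Suppose that $\mu_0(B_r(x))\ge\varepsilon\beta(r)$, with $\varepsilon>0$ fixed and $r$ small. By the Cauchy--Schwarz inequality and \eqref{eq:spectral},
\begin{equation}\label{eq:mass}
 r^{d/2}\|u_1\|_2\ge c\,\varepsilon\,e^{-\lambda/r^2}.
\end{equation}
Lemma~\ref{lem:decay} with $S=0$ then gives $r^{d/2}\|u_{2r^2}\|_2\ge c\varepsilon$. For $s\le r^2$, the bound on the transition density gives
\[
 r^{d/2}\|u_{2r^2}\|_2\le C\|u_s\|_1\le C\,\Pb\bigl(\dist(w_s,o)\ge\dist(x_s,o)-r\bigr).
\]
The variables $\dist(w_s,o)/r$, $s\le r^2$, are tight. Hence $\dist(x_s,o)\le C_\varepsilon r$ for $s\le r^2$.

For $r^2\le s<t\le1$, apply Lemma~\ref{lem:decay} with $S=(t-s)^{-1/2}\dist(\cdot,x_s)$ on $[s,t]$, and with $S=0$ on the rest of $[r^2,1]$. Since $r^{d/2}\|u_{r^2}\|_2\le C$, comparison with \eqref{eq:mass} gives $(t-s)^{-1/2}(\dist(x_s,x_t)-2r)\le C_\varepsilon$. Altogether,
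\[
 \dist(x_s,x_t)\le C_\varepsilon\bigl(r+\sqrt{t-s}\bigr)\qquad\text{for all }0\le s<t\le1 .
\]
By the Arzel\`a--Ascoli theorem, any sequence of such centres with $r\to0$ has a convergent subsequence.

\emph{The sharp bound.} Suppose that $x_n\to x$ and $r_n\to0$. Let $t_i=i/m$, and let $\omega_m$ be $1/m$ plus the largest oscillation of $x$ on an interval $[t_{i-1},t_i]$. For large $m$, put
\[
 \delta_i=\exp_{x_{t_{i-1}}}^{-1}x_{t_i},\qquad b_i=b(x_{t_{i-1}}),\qquad\pi_i=m\delta_i-b_i .
\]
Let $S_i$ be a Lipschitz function equal to $\langle\pi_i,\exp_{x_{t_{i-1}}}^{-1}(\cdot)\rangle$ on $D(x_{t_{i-1}},2\omega_m)$. On this ball,
\[
 \tfrac12|\nabla S_i|^2+\langle b,\nabla S_i\rangle\le\tfrac12|\pi_i|^2+\langle b_i,\pi_i\rangle+C\omega_m(1+|\pi_i|^2).
\]
Moreover, $S_i(x_{t_i})-S_i(x_{t_{i-1}})=m^{-1}(|\pi_i|^2+\langle b_i,\pi_i\rangle)$.

For the centre $x_n$ and radius $r_n$, bound $\mu_0(B_{r_n}(x_n))$ by $\|u_{1-Tr_n^2}\|_2\|\sigma_{1-Tr_n^2}\|_2$. Apply Lemma~\ref{lem:decay} with the weight $S_i$ on each interval $[t_{i-1},t_i]\cap[Tr_n^2,1-Tr_n^2]$, and then apply Lemma~\ref{lem:layers}. Letting $n\to\infty$ and then $T\to\infty$, and using \eqref{eq:spectral}, we find
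\[
 \limsup_{n\to\infty}\frac{\mu_0(B_{r_n}(x_n))}{\beta(r_n)}\le\exp\Bigl(-\int_0^1V(x_t)\,\rd t-\bigl(\tfrac12-C\omega_m\bigr)\frac1m\sum_{i=1}^m|\pi_i|^2+C\omega_m\Bigr).
\]
As $m\to\infty$, we have $\omega_m\to0$, and the piecewise geodesic interpolants of $x$ converge uniformly to $x$. By weak lower semicontinuity of the energy, $\liminf_m m^{-1}\sum_i|\pi_i|^2$ is at least $\int_0^1|\dot x-b(x)|^2\,\rd t$ if $x\in H^1$, and is infinite otherwise. The upper limit is therefore at most $e^{-I(x)}$.
\end{proof}

\subsection{The lower bound for curves of finite energy}

A general potential $\Psi$ need not produce smooth minimisers, so we need (U1) for every $H^1$ curve. As in \citet{TW} and \citet{HT}, we compare with a process whose radial part is a Bessel process. Since only a lower bound is required, Jensen's inequality reduces the calculation to one-time marginals.

\begin{proposition}\label{prop:lower}
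Property \textup{(U1)} holds for $\mu_0$.
\end{proposition}

\begin{proof}
Let $h\in X$ be of class $H^1$, and let $F_t\colon\R^d\to T_{h_t}\cM$ be a parallel orthonormal frame along $h$. Define $Y_t$ by $w_t=\exp_{h_t}(F_tY_t)$, up to the time $\tau$ at which $|Y_t|$ first equals $r$. The moving coordinates are absolutely continuous in $t$. By It\^o's formula, $Y$ has generator
\[
 \mathcal L_t+\langle f_t,\nabla\rangle,\qquad\mathcal L_t=\tfrac12\dv_{\R^d}(G_t\nabla),\qquad f_t=b-v_t+\tfrac12G_t\nabla\log\Theta_t .
\]
Here all gradients and inner products are Euclidean, and $v_t(y)$ is the velocity of $t\mapsto\exp_{h_t}(F_ty)$ written in these coordinates. That velocity is the terminal value of a Jacobi field with initial value $\dot h_t$ and zero initial derivative. So $v_t(y)=F_t^{-1}\dot h_t+O(|\dot h_t||y|^2)$. Together with \eqref{eq:normal}, this gives
\begin{equation}\label{eq:drift}
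 f_t(y)=f_t(0)+P_ty+O\bigl((1+|\dot h_t|)|y|^2\bigr),\qquad|f_t(0)|=|\dot h_t-b(h_t)|,
\end{equation}
where the matrices $P_t$ are bounded and $\tr P_t=\dv b(h_t)-\frac16\Scal(h_t)=2V(h_t)$.

Let $\Pb^0$ be the law of the stopped process with generator $\mathcal L_t$ started at $0$, and let $N$ be its martingale part. Let $u^0_t$ be the density of Euclidean Brownian motion killed on leaving the ball of radius $r$, and let $\sigma^0_t$ be its probability of surviving from time $t$ to time $1$. Both functions are radial, and they are nonincreasing in $|y|$ because they are log-concave.

The operator $\mathcal L_t$ is symmetric for Lebesgue measure. By \eqref{eq:normal}, it agrees with $\frac12\Delta_{\R^d}$ on radial functions. Thus $u^0$ and $\sigma^0$ solve its forward and backward Dirichlet problems, and they are also the killed density and survival probability under $\Pb^0$. In particular, $\Pb^0(\tau>1)=\beta(r)=\int u^0_t\sigma^0_t\,\rd y$, and
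\begin{equation}\label{eq:representation}
 \one\{\tau>1\}=\beta(r)+\int_0^{1\wedge\tau}\langle\nabla\sigma^0_t(Y_t),\rd N_t\rangle .
\end{equation}

Girsanov's theorem applies because $|f_t|\le C(1+|\dot h_t|)$. Combining it with Jensen's inequality,
\[
 \frac{\mu_0(B_r(h))}{\beta(r)}\ge\exp\Ex^0\Bigl[\int_0^{1\wedge\tau}\langle G_t^{-1}f_t,\rd N_t\rangle-\frac12\int_0^{1\wedge\tau}\langle G_t^{-1}f_t,f_t\rangle\,\rd t\Bigm|\tau>1\Bigr].
\]
By \eqref{eq:drift}, the second term converges to $\frac12\int_0^1|\dot h-b(h)|^2\,\rd t$, uniformly on $\{\tau>1\}$. Since $\rd\langle N\rangle_t=G_t\,\rd t$, formula \eqref{eq:representation} and the It\^o isometry show that the conditional mean of the first term is
\begin{equation}\label{eq:mean}
 \frac1{\beta(r)}\int_0^1\!\!\int\langle f_t,\nabla\sigma^0_t\rangle\,u^0_t\,\rd y\,\rd t .
\end{equation}

To evaluate this, put $k_r(t)=-\beta(r)^{-1}\int\langle y,\nabla\sigma^0_t\rangle u^0_t\,\rd y$. Integration by parts gives $-\int\langle y,\nabla(u^0_t\sigma^0_t)\rangle\,\rd y=d\,\beta(r)$. Both factors are radially nonincreasing, so $0\le k_r\le d$. The forward and backward heat equations give
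\[
 \frac{\rd}{\rd t}\int|y|^2u^0_t\sigma^0_t\,\rd y=\beta(r)\bigl(d-2k_r(t)\bigr),
\]
and therefore $|\int_0^t(2k_r-d)\,\rd s|\le r^2$ for every $t$. Hence $k_r\to d/2$ weakly in $L^2(0,1)$.

Now insert \eqref{eq:drift} into \eqref{eq:mean} and use radial symmetry. The constant term contributes zero. The remainder contributes at most $Cr\int_0^1(1+|\dot h_t|)k_r(t)\,\rd t=O(r)$. The linear term contributes
\[
 -\frac1d\int_0^1\tr P_t\;k_r(t)\,\rd t\longrightarrow-\int_0^1V(h_t)\,\rd t .
\]
Thus $\liminf_{r\to0}\mu_0(B_r(h))/\beta(r)\ge e^{-I(h)}$. For curves outside $H^1$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give (a) for $\Psi=0$. Lemma~\ref{lem:modes}(d) extends it to general $\Psi$, and Lemma~\ref{lem:modes}(c) gives (b).
\end{proof}

\section{Closing remarks}\label{sec:closing}

For the diffusions considered here, minimising the OM functional solves the problem for which the functional was introduced. No family of tubes, however irregular its centres, is asymptotically more probable than the tubes around a minimiser. By Lemma~\ref{lem:modes}(b), the centres of nearly optimal tubes approach the set of minimisers. For additive noise this conclusion is the same in all reflection-invariant norms, and Proposition~\ref{prop:example} shows that some condition on the norm is needed.

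Several cases are not covered. We do not treat norms for which \eqref{eq:bounded} fails. Proposition~\ref{prop:quadratic} still applies to them, but the action then contains a term that may diverge as $r\to0$. Drifts of superlinear growth would need a replacement for (A2) or for the compactness argument in Proposition~\ref{prop:upper}. Diffusions conditioned on their final point would need a different treatment of the end of the time interval.

Theorem~\ref{thm:general} makes no reference to paths. It could be applied to equations with rougher noise, including stochastic partial differential equations, once (A1) and (A2) are verified. The main missing step is a version of Proposition~\ref{prop:quadratic} for polynomials of higher degree, where the conditional means of lower order interact with the fluctuations.

\end{document}
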